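\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=22mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\def\eps{\varepsilon}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cL{\mathcal{L}}
\def\hH{\widehat{H}}

\title{The sharp threshold for rainbow Hamilton-universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tuple $(G_1,\dots,G_n)$ of graphs on a common set of $n$ vertices is rainbow Hamilton-universal if, for every permutation $\chi$ of $[n]$, some Hamilton cycle has its $i$-th edge in $G_{\chi(i)}$ for all $i$. Christoph, Martinsson and Milojevi\'c asked for the threshold of this property when the $G_i$ are independent copies of $G(n,p)$, and placed it between the orders $1/n$ and $\log n/n$. We show that neither order is correct: there is a sharp threshold at $p=\sqrt{\log n}/n$. At this density every $G_i$ has $n^{1-o(1)}$ isolated vertices. The main ingredient of the proof is an absorption argument based on counting, which shows that a vertex set spanned by nearly the maximum number of correctly colored paths can trade its vertices for new ones.
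\end{abstract}

\section{Introduction}

Many of the best known conditions for Hamiltonicity come with a simple obstruction showing that they are tight. Dirac's theorem \cite{Dirac} requires minimum degree $n/2$, below which a graph may be disconnected. The random graph $G(n,p)$ becomes Hamiltonian at $p=(1+o(1))\log n/n$ \cite{Posa,KS}, and until then it has a vertex of degree less than two.

Colorful versions of these results concern a tuple $(G_1,\dots,G_n)$ of graphs on a common vertex set $V$ of size $n$, where the edges of $G_c$ are said to have color $c$. Joos and Kim \cite{JK} proved that if every $G_c$ satisfies Dirac's condition, then some Hamilton cycle uses each color once. One may also wish to dictate where each color appears. Given a \emph{color-pattern} $\chi:[n]\to[n]$, a Hamilton cycle $v_1\dots v_n$ is \emph{$\chi$-colored} if $v_iv_{i+1}\in G_{\chi(i)}$ for all $i$, with indices modulo $n$. Bowtell, Morris, Pehova and Staden \cite{BMPS} called the tuple \emph{Hamilton-universal} if such a cycle exists for every $\chi$, and showed that minimum degree $(1/2+o(1))n$ suffices. Christoph, Martinsson and Milojevi\'c \cite{CMM} proved that $n$ independent copies of $G(n,p)$ are Hamilton-universal with high probability when $p\ge C\log n/n$.

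The order $\log n/n$ in the last result is forced by the constant pattern, which asks for a Hamilton cycle in a single random graph. It therefore says little about the cost of prescribing the order of a transversal. This led the authors of \cite{CMM} to call a tuple \emph{rainbow Hamilton-universal} if it contains a $\chi$-colored Hamilton cycle for every \emph{bijection} $\chi$, and to ask for the threshold of this property. They noted that it is at least $(e-o(1))/n$, and their theorem bounds it by $C\log n/n$. We answer their question, including the leading constant. Logarithms are natural throughout.

\begin{theorem}\label{thm:main}
Let $\eps>0$ be fixed, and let $G_1,\dots,G_n$ be independent copies of $G(n,p)$ on the same vertex set.
\begin{enumerate}[label=(\roman*)]
\item If $p\le(1-\eps)\sqrt{\log n}/n$, then with high probability $(G_1,\dots,G_n)$ is not rainbow Hamilton-universal.
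\item If $p\ge(1+\eps)\sqrt{\log n}/n$, then with high probability $(G_1,\dots,G_n)$ is rainbow Hamilton-universal.
\end{enumerate}
\end{theorem}

The obstruction behind (i) is a single vertex, but it involves the second neighborhood of that vertex. Fix a vertex $x$ and two colors $a,b$. There are about $np$ neighbors of $x$ in color $a$, and all of them are isolated in color $b$ with probability roughly $e^{-(np)^2}$. While this probability is well above $1/n$, there are enough such pairs $(a,b)$ to arrange the colors so that $x$ fits nowhere on the cycle. Part (ii) says that all $n!$ patterns appear essentially as soon as this becomes impossible.

\subsection{Related work}

If the order of the colors is free, then a rainbow Hamilton cycle appears already when $p$ has order $\log n/n^2$, as shown by Anastos and Chakraborti \cite{AC}. Resilience of transversal Hamilton cycles in random graphs was studied by Ferber, Han and Mao \cite{FHM}, and Frieze and Pegden \cite{FPe} considered a prescribed pattern in a randomly colored random graph. More recently, Krueger and Staudinger \cite{KrSt} proved a universality theorem for the orientations of rainbow cycles in randomly perturbed digraphs. There the order of the colors is again free. To our knowledge, the bounds of \cite{CMM} were the best available for the problem considered here.

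The proof in \cite{CMM} uses McDiarmid's coupling \cite{McD} to compare a color-pattern with a single random graph. Our density is far below the connectivity threshold, and we do not use this comparison. We do follow \cite{CMM} in exposing the edges in two rounds, with the first round covering whatever is exceptional for the second. Our way of growing paths is a simple relative of the tree embedding methods of \cite{FP,Haxell,DKN}. The idea that a nearly maximal count forces weights to be evenly spread comes from the work of Johansson, Kahn and Vu \cite{JKV}. We use it, through a different argument, as a substitute for P\'osa's rotations \cite{Posa}, which do not preserve a color-pattern.

\subsection{Proof sketch}

Write $L=\log n$. We assume that $n$ is large and omit floors and ceilings. We think of a Hamilton cycle as an assignment of the vertices to the \emph{positions} $1,\dots,n$, taken modulo $n$, where \emph{edge $i$} joins positions $i$ and $i+1$. A $\chi$-colored path on an interval of positions is defined in the obvious way. The lower bound is given by the following lemma.

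\begin{lemma}\label{lem:obstruction}
Let $0<\eps<1$ and $p=(1-\eps)\sqrt L/n$, and fix $x\in V$. With high probability there is a bijection $\chi$ such that no $\chi$-colored Hamilton cycle passes through $x$.
\end{lemma}

For the upper bound, a direct union bound over patterns cannot work. A given color is empty with probability $e^{-O(n\sqrt L)}$, which is much larger than $1/n!$. We therefore split the edges into two rounds. Fix $0<\eps\le 1/100$ and set
\[
d=(1+\eps)\sqrt L,\qquad q=\frac{\sqrt d}{n},\qquad s=\frac{n(\log d)^2}{d},\qquad \ell=2L+2,\qquad m=\frac{\eps n}{10},\qquad k=\frac m{10^5}.
\]
The first round consists of independent graphs $H_1,\dots,H_n\sim G(n,d/n)$. In the second round we choose, for each color $c$ and vertex $v$, three independent $q$-random subsets $A_c(v),I_c(v),O_c(v)$ of $V\setminus\{v\}$, and join $v$ in color $c$ to all their elements. Let $G_c$ consist of the edges of color $c$ from both rounds.

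Call a graph \emph{$s$-joined} if it has an edge between any two disjoint sets of $s$ vertices. With high probability, the following hold for every $c$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $H_c$ has an $s$-joined spanning subgraph $\hH_c$ of maximum degree at most $4d$.
\item\label{P2} Every set $W$ of at most $nd^{-1/8}$ vertices spans at most $d^{0.9}|W|/2$ edges of $H_c$.
\end{enumerate}

Given $\chi$, we use the first round to fill all positions except those in the \emph{gap} $[k]$. The interval $\{2k+1,\dots,2k+m\}$, which we call the \emph{sponge}, will be filled in very many ways by the same set of vertices. The key step, Lemma~\ref{lem:exchange}, shows that second-round edges then let the sponge take in a prescribed unused vertex and release any one of many others. One of the released vertices extends the path into the gap. Repeating this closes the gap, unless we meet a vertex or a color whose second-round edges are unhelpful. With probability $1-n^{-2n}$ there are only polylogarithmically many of these, and they can be covered in advance with first-round edges.

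To describe what we need from the first round, fix $\chi$. A \emph{forward broom} of height $h$ at position $i$ is a forest with disjoint levels $V_0,\dots,V_h$ such that each vertex of $V_{j+1}$ is joined to one parent in $V_j$ by an edge of $H_{\chi(i+j)}$, each vertex outside $V_h$ has a child, and
\begin{equation}\label{eq:broom}
|V_h|=s,\qquad \sum_{j=0}^h2^{h-j}(|V_j|-1)\le 2s.
\end{equation}
Thus $V_j$ sits at position $i+j$. The vertices of $V_0$ are the \emph{roots}, those of $V_h$ are the \emph{leaves}, and a \emph{branch} is a path from a root to a leaf. A broom has at most $2s+h+1$ vertices, and $|V_j|=1$ whenever $h-j\ge\ell-2$. \emph{Backward brooms} are defined in the same way, with decreasing positions. An \emph{anchor for $x$ at position $i$ in $U$} consists of a forward and a backward broom of height $\ell$ at position $i$, both with root $x$, which are otherwise disjoint and contained in $U$.

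A \emph{base} for $\chi$ is a $\chi$-colored path on the positions $k+1,\dots,n$, made of first-round edges, with the following properties. Here $K$ is the set of the $k$ vertices not on the path, and $S_0$ is the set of vertices on the sponge.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} At least $d^{0.9999m}$ orderings of $S_0$ can be placed on the sponge so that edge $i$ lies in $\hH_{\chi(i)}$ for all $2k\le i\le 2k+m$.
\item\label{B2} There are a forward broom at position $n$ and a backward broom at position $k+1$, disjoint and of height $\ell$, whose roots are the two ends of the path and whose other vertices lie in $K$.
\item\label{B3} For every $x\in K$ and every set $F$ of at most $n/\sqrt d$ vertices, $x$ has an anchor in $K\setminus F$ at no fewer than half of the positions of the gap.
\end{enumerate}

\begin{lemma}\label{lem:base}
With high probability, \ref{P1} and \ref{P2} hold and every bijection $\chi$ has a base.
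\end{lemma}

\begin{lemma}\label{lem:completion}
Fix $H_1,\dots,H_n$ satisfying \ref{P1} and \ref{P2}, and a bijection $\chi$ which has a base. With probability at least $1-n^{-2n}$ over the second round, either $(G_1,\dots,G_n)$ contains a $\chi$-colored Hamilton cycle or some $G_c$ has a vertex of degree greater than $L$.
\end{lemma}

The exact value of the threshold matters only in Lemma~\ref{lem:base}. The three lemmas quickly give the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemmas~\ref{lem:obstruction}, \ref{lem:base} and \ref{lem:completion}]
The property is increasing, so (i) follows from Lemma~\ref{lem:obstruction}. For (ii), the graphs $G_c$ constructed above are independent copies of $G(n,p')$ with $p'\le d/n+6q\le(1+2\eps)\sqrt L/n$. As $\eps$ is arbitrarily small, it suffices to treat these graphs. A given vertex has degree greater than $L$ in a given color with probability at most $(enp'/L)^L=n^{-\omega(1)}$, so with high probability this never happens. Condition on a first round satisfying the conclusion of Lemma~\ref{lem:base}. By Lemma~\ref{lem:completion}, the probability that all degrees are at most $L$ and some bijection has no Hamilton cycle is at most $n!\,n^{-2n}=o(1)$.
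\end{proof}

\section{Proof details}

\subsection{The obstruction}

\begin{proof}[Proof of Lemma~\ref{lem:obstruction}]
In this proof only, $d=np=(1-\eps)\sqrt L$ and $G_c\sim G(n,p)$. Expose the neighborhoods $N_c=N_{G_c}(x)$, and call $c$ \emph{blank} if $N_c=\varnothing$. With high probability the number of blank colors is between $ne^{-2d}=n^{1-o(1)}$ and $o(n)$, all but $o(n)$ colors satisfy $|N_c|\le(1+\eps)d$, and each vertex lies in at most $L$ of the sets $N_c$. Split the non-blank colors, except at most one, into sets $\cA,\cB$ of equal size such that $|N_a|\le(1+\eps)d$ for all $a\in\cA$. Define a bipartite graph $\Lambda$ by joining $a\in\cA$ to $b\in\cB$ if no edge of $G_b-x$ meets $N_a$.

Let $t=n^{1-\eps/2}$. We claim that with high probability $\Lambda$ has an edge between any $\cA'\subseteq\cA$ and $\cB'\subseteq\cB$ of size $t$. Fix $\cA'$ and $b\in\cB$, and expose $G_b-x$ in rounds. In each round, choose $a\in\cA'$ such that no edge found so far meets $N_a$, and query the unexposed pairs meeting $N_a$ until an edge is found. If none is found, then $ab\in\Lambda$. Whatever happened before, this has probability at least
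\[
(1-p)^{(1+\eps)dn}=n^{-(1+o(1))(1+\eps)(1-\eps)^2}\ge n^{\eps-1}.
\]
An unsuccessful round finds one edge, which meets at most $2L$ of the sets $N_a$. So we can make at least $t/(2L)$ rounds, and $b$ has no neighbor in $\cA'$ with probability at most $\exp(-tn^{\eps-1}/(2L))$. Different colors $b$ are independent. Hence the claim fails with probability at most $n^{2t}\exp(-tn^{\eps/2}/(2L))=o(1)$.

We now find a long path in $\Lambda$ by the depth-first search argument of \cite{BKS}. At some moment of the search, the set of finished vertices and the set of unvisited vertices have the same size $u$. There are no edges between them, and the remaining vertices form a path. This path has an even number of vertices, so it is balanced between $\cA$ and $\cB$. Therefore the two sets contain at least $u/2$ vertices each on opposite sides of $\Lambda$, and $u<2t$. After deleting one end, we have a path which begins and ends in $\cB$ and misses at most $4t+2$ non-blank colors.

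Order the colors cyclically so that this path appears consecutively with a blank color on each side, and every other non-blank color lies between two blank ones. There are enough blank colors for this. Let $\chi$ be the resulting pattern, and suppose that there is a $\chi$-colored Hamilton cycle. The two edges at $x$ have consecutive non-blank colors, so one of them, say $xy$, has a color $a\in\cA$ from the path. The other edge of the cycle at $y$ lies in $G_b-x$, where $b$ is a neighbor of $a$ on the path. Since $y\in N_a$, this contradicts $ab\in\Lambda$.
\end{proof}

\subsection{Constructing a base}

We start with the required properties of the first round.

\begin{lemma}\label{lem:typical}
With high probability \ref{P1} and \ref{P2} hold for all $c$, and so do the following.
\begin{enumerate}[label=(P\arabic*),start=3]
\item\label{P3} If $(x,c)\ne(x',c')$, then $|N_{H_c}(x)\cap N_{H_{c'}}(x')|\le5$.
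\item\label{P4} If $W\subseteq V\setminus\{x\}$ and $|W|\ge nd^{-1/8}$, then all but at most $nd^{-1/4}$ colors $c$ satisfy $|N_{H_c}(x)\cap W|\ge(1-d^{-1/4})|W|d/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $(2ed)^{s/2}$ sets of size $s/2$. Two given disjoint ones are not joined in $H_c$ with probability at most $e^{-s(\log d)^2/4}$. A given one meets at least $ds$ edges with probability at most $e^{-ds/6}$, by Chernoff's bound. So with high probability every $H_c$ is $(s/2)$-joined and has fewer than $s/2$ vertices of degree above $4d$. Deleting the edges at these vertices gives \ref{P1}.

The probability that \ref{P2} fails in a given color for some set of size $j\le nd^{-1/8}$ is at most
\[
(en/j)^j(ed^{0.1}j/n)^{jd^{0.9}/2}\le(j/n)^{jd^{0.9}/30}\le n^{-d^{0.9}/30},
\]
and we can sum over $j$ and $c$. Property \ref{P3} fails with probability at most $n^4(d^2/n)^6$. For \ref{P4}, fix $x$ and $W$. The colors violate the inequality independently, each with probability at most $e^{-d^{3/8}/2}$. Hence \ref{P4} fails with probability at most $n4^ne^{-nd^{1/8}/2}$.
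\end{proof}

Brooms are useful because they can always be made taller. Everything we say about forward brooms also applies to backward ones.

\begin{lemma}\label{lem:broom}
Assume \ref{P1}. Let $T$ be a broom, let $N\ge4$, and let $U$ be a set of at least $(N+1)s$ vertices outside $T$. Then there are $N-3$ brooms with pairwise disjoint leaf sets, each obtained from $T$ by adding a new level inside $U$ and deleting the vertices with no descendant in that level. The new edges can be taken from the appropriate graph $\hH_c$.
\end{lemma}

\begin{proof}
Let $V_0,\dots,V_h$ be the levels of $T$. Fewer than $s$ vertices of $U$ have no $\hH_c$-neighbor in $V_h$, so we can attach $Ns$ vertices of $U$ to parents in $V_h$. Order them so that the descendants of each vertex of $T$ are consecutive, and cut them into $N$ blocks of size $s$. Let $b_{j,r}$ be the number of ancestors of the $r$-th block in $V_j$. Each of the $N-1$ cuts separates the descendants of at most one vertex of $V_j$, so $\sum_r(b_{j,r}-1)\le|V_j|-1$. Hence
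\[
\sum_{r=1}^N\sum_{j=0}^h2^{h+1-j}(b_{j,r}-1)\le4s.
\]
The inner sum exceeds $s$ for at most three blocks. Every other block, together with its ancestors, satisfies \eqref{eq:broom}.
\end{proof}

Any set of $s$ vertices is a broom of height $0$. Applying Lemma~\ref{lem:broom} repeatedly, we can grow it to any height $h\le s$ using vertices from any disjoint set $U$ of size $10s$. This has two consequences.
\begin{enumerate}[label=(\alph*)]
\item\label{Ca} Any set of $11s$ vertices contains a $\chi$-colored path on any given interval of at most $s$ positions.
\item\label{Cb} If $|U|=10s$ and $\ell-2\le h\le\ell$, then all but fewer than $s$ vertices outside $U$ are the root of a broom of height $h$, at a given position, whose other vertices lie in $U$.
\end{enumerate}
For \ref{Cb}, grow a broom from $s$ supposed exceptions, and recall that a broom of this height has only one root.

The next lemma is the counterpart of the obstruction, and it determines the constant in Theorem~\ref{thm:main}.

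\begin{lemma}\label{lem:anchor}
Fix $\alpha,\eta>0$ and an integer $r\ge1$. With high probability the following holds for every bijection $\chi$ and all $U,X\subseteq V$ with $|U|\ge\alpha n$ and $|X|=r$. There are at most
\[
\Big(\frac{L}{\alpha^2d^2}+\eta\Big)n
\]
pairs $(x,i)\in X\times[n]$ such that $x$ has no anchor at position $i$ in $U$.
\end{lemma}

\begin{proof}
Fix $\chi$, $U$ and $X$. Partition $U\setminus X$ into sets $U^+,U^-,W$ with $|U^+|=|U^-|=10s$, so that $|W|\ge(\alpha-o(1))n$. In every color, expose all pairs which are not contained in $W$. Let $R_i^+$ be the set of vertices of $W$ which are the root of a forward broom of height $\ell-2$ at position $i$ with all other vertices in $U^+$. Define $R_i^-$ in the same way, using backward brooms and $U^-$. These sets are determined by the exposed pairs.

If \ref{P1}, \ref{P3} and \ref{P4} hold, then the exposed pairs have the following two properties, which we now assume. First, $|W\setminus R_i^\pm|<s$ for all $i$, by \ref{Cb}. Second, apart from $o(n)$ \emph{thin} pairs $(x,j)\in X\times[n]$, we can choose sets
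\[
Y_{x,j}\subseteq N_{H_{\chi(j)}}(x)\cap W\quad\text{of size }(1-o(1))|W|d/n,
\]
such that $Y_{x,j}\cap Y_{x',j'}=\varnothing$ whenever $(x,j)\ne(x',j')$ and $j,j'$ are at cyclic distance at most $2$. Indeed, by \ref{P3} this disjointness costs only $O(1)$ vertices from each neighborhood. Let $N_j$ be the union of all the sets $Y_{x,j'}$ with $j'$ at distance at most $2$ from $j$. Then $|N_j|=O(d)$.

For each $(x,i)$ such that neither $(x,i-1)$ nor $(x,i)$ is thin, perform two tests.
\begin{itemize}
\item The forward test passes if at least two vertices of $R^+_{i+2}\setminus N_{i+1}$ have an $H_{\chi(i+1)}$-neighbor in $Y_{x,i}$.
\item The backward test passes if at least two vertices of $R^-_{i-2}\setminus N_{i-2}$ have an $H_{\chi(i-2)}$-neighbor in $Y_{x,i-1}$.
\end{itemize}
If both pass, there is a $\chi$-colored path $z'y'xyz$ on the positions $i-2,\dots,i+2$ with $y'\in Y_{x,i-1}$, $y\in Y_{x,i}$, $z'\in R^-_{i-2}$ and $z\in R^+_{i+2}$. Its vertices are distinct, because $y,y'\in N_{i-2}\cap N_{i+1}$ and we have two choices for $z$. Adding the brooms at $z'$ and $z$ gives an anchor.

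In color $\chi(j)$, the tests examine pairs between the disjoint sets $Y_{x,j-1},Y_{x,j+1}\subseteq N_j$, for $x\in X$, and $W\setminus N_j$. As $\chi$ is a bijection, all the tests therefore use disjoint sets of unexposed colored pairs, and they are independent. The number of vertices found in a test is binomial with mean at least $(1-o(1))\alpha^2d^2$. So a test fails with probability at most $\exp(-(1-o(1))\alpha^2d^2)$.

There are at most $2rn$ tests, and $d^2\ge L$. Thus the probability that at least $(L/(\alpha d)^2+\eta/2)n$ of them fail is at most
\[
4^{rn}\exp\big(-(1+\eta\alpha^2/2-o(1))\,nL\big).
\]
This allows a union bound over the at most $n!\,2^nn^r=e^{(1+o(1))nL}$ choices of $\chi,U,X$. Thin pairs account for only $o(n)$ further pairs $(x,i)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
Assume the conclusion of Lemma~\ref{lem:typical}, and that of Lemma~\ref{lem:anchor} for the two choices of parameters below. Fix $\chi$ and a set $Q$ of $k/2$ vertices.

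Call $x$ \emph{stubborn} if there is a set $F_x$ of size at most $2n/\sqrt d$ such that, at more than half of the positions of the gap, $x$ has no anchor in $Q\setminus F_x$. Suppose that $X$ is a set of $r$ stubborn vertices, where $r$ is a constant. The set $U=Q\setminus\bigcup_{x\in X}F_x$ has size at least $k/3$. Lemma~\ref{lem:anchor} with $\alpha=k/(3n)$ and $\eta=1$ gives $rk/2\le(\alpha^{-2}+1)n$, which is false if $r$ is large in terms of $\eps$. So the set $X_0$ of stubborn vertices has size $O(1)$.

Now apply Lemma~\ref{lem:anchor} with $r=1$, $\alpha=1-\eps/10$ and $\eta=\eps/10$. Since
\[
\frac1{(1+\eps)^2(1-\eps/10)^2}+\frac{\eps}{10}<1-\eps,
\]
every vertex has an anchor at more than $\eps n$ positions in any set of at least $(1-\eps/10)n$ vertices. Each anchor has $O(s)=o(n)$ vertices, and $4k+m<\eps n/2$. We can therefore choose disjoint anchors, one for each $x\in X_0$, at positions in $[3k+m,n-k]$ which are more than $3\ell$ apart, and with all non-root vertices outside $Q$. By \ref{Cb}, there is one more anchor, for some vertex at position $k+1$, which avoids $Q$ and the other anchors.

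Grow the forward broom at position $k+1$ using Lemma~\ref{lem:broom}, avoiding $Q$ and the other brooms. When its leaves are at the position just before the leaves of the next backward broom, \ref{P1} gives an edge between the two leaf sets. Keep only the resulting path between the roots, and continue with the forward broom of that anchor, now also avoiding the path. Stop when the leaves reach position $n+\ell$. At that point all positions from $k+1$ to $n$ carry a single vertex, and we have a path satisfying \ref{B2}.

At any time, at most $n-k+O(s)$ vertices are in use, so at least $k/3$ vertices outside $Q$ are available. Thus every step can be performed, with $N+1=k/(3s)=d^{1-o(1)}$. The final path contains $X_0$ and avoids $Q\setminus X_0$. So no vertex of $K$ is stubborn and $Q\setminus X_0\subseteq K$, which gives \ref{B3}.

Finally, use the graphs $\hH_c$ on the edges $2k,\dots,2k+m$. At each of the $m$ positions of the sponge we have $N-3$ choices, with disjoint leaf sets. Two different sequences of choices therefore give final paths which differ on the sponge. At least $(N-3)^m/(2^nn^2)=d^{(1-o(1))m}$ of these paths have the same vertex set on the sponge and the same vertices at positions $2k$ and $2k+m+1$. Any one of these satisfies \ref{B1}.
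\end{proof}

\subsection{Exchanging a vertex of the sponge}\label{sec:exchange}

For the rest of the proof, fix a first round satisfying \ref{P1} and \ref{P2}, a bijection $\chi$ and a base. Put
\[
g=nd^{-1/4}.
\]
When discussing the sponge we number its positions $1,\dots,m$, and write $v_0$ and $v_{m+1}$ for the two base vertices next to it. For $0\le i\le m$, let $\Gamma_i^0=\hH_{\chi(2k+i)}$. Let $\Gamma_i\supseteq\Gamma_i^0$ be a graph of maximum degree at most $L$ in which every edge outside $\Gamma_i^0$ meets $K$.

For a set $S\subseteq S_0\cup K$ of size $m$, a \emph{filling} of $S$ is an ordering $v_1,\dots,v_m$ of $S$ with $v_iv_{i+1}\in\Gamma_i$ for all $0\le i\le m$. Let $Z(S)$ be the number of fillings. Given $w\in K\setminus S$, sets $I,O\subseteq V$, a position $2\le t\le m-1$ and $y\in S$, let $Z_t(y)$ count the orderings of $S-y+w$ in which
\[
v_t=w,\qquad v_{t-1}\in I,\qquad v_{t+1}\in O,\qquad v_iv_{i+1}\in\Gamma_i\ \text{ for all }i\notin\{t-1,t\}.
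\]
These become fillings once $w$ is joined to $I$ in $\Gamma_{t-1}$ and to $O$ in $\Gamma_t$.

\begin{lemma}[Exchange lemma]\label{lem:exchange}
If $Z(S)\ge d^{0.9995m}$, then at least $3m/4$ positions $t$ have the following property. For any $w\in K\setminus S$, if $I$ and $O$ are independent $q$-random subsets of $V\setminus\{w\}$, then with probability at least $1/2$,
\begin{equation}\label{eq:exchange}
\sum_{y\in S\setminus Y}Z_t(y)\ge\frac{Z(S)}{4L^2}\qquad\text{for every set $Y$ with }|Y|\le g/8.
\end{equation}
\end{lemma}

We call these positions \emph{good} for $S$. The idea is to cut a typical filling at $t$ and show that each of the two halves can be rearranged, on its own vertex set, so as to end at any of $g$ different vertices.

\begin{proof}
Write $Z=Z(S)$. For $C\subseteq S$ of size $i$, let $f^-(C,v)$ count the orderings $v_1,\dots,v_i$ of $C$ with $v_i=v$ and $v_jv_{j+1}\in\Gamma_j$ for $0\le j<i$. Let $T^-(C)$ consist of the $g$ vertices $v\in V$ with the largest values of $f^-(C,v)$, breaking ties arbitrarily, and let $f^-_*(C)$ be the smallest of these values. Define $f^+(D,v)$, $T^+(D)$ and $f^+_*(D)$ symmetrically, for orderings of $D$ on the last $|D|$ positions which start at $v$ and continue to $v_{m+1}$. Let $Y_i$ consist of the $g$ vertices which occur most often at position $i$ in the fillings of $S$. For $1\le i<m$ and $|C|=i$, put
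\[
U_i(C)=T^-(C)\cup T^+(S\setminus C)\cup Y_i.
\]
Edge $i$ of a filling is \emph{bad} if it meets $U_i(\{v_1,\dots,v_i\})$.

\begin{claim}\label{claim:count}
At most $d^{0.999m}$ fillings of $S$ have at least $m/20$ bad edges.
\end{claim}

\begin{proof}
Fix $i$ and $C$, and consider the graph formed by the edges of $\Gamma_i^0$ which meet $U_i(C)$. It has at most $12gd=12nd^{3/4}$ edges. Consequently every set $W$ of more than $nd^{-1/8}$ vertices spans at most $d^{0.9}|W|/2$ of these edges, and \ref{P2} says the same about smaller sets. By repeatedly removing a vertex of minimum degree, we can orient this graph so that all out-degrees are at most $d^{0.9}$. Fix such an orientation for each $i$ and $C$.

Consider a filling with at least $m/20$ bad edges. At most $2k$ of its edges meet $K$, so at least $m/25$ of its bad edges $v_iv_{i+1}$ lie in $\Gamma_i^0$. Each of these has an orientation, determined by $i$ and $C=\{v_1,\dots,v_i\}$. Either at least $m/50$ of them point forwards, or at least $m/50$ point backwards.

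In the first case, reveal the filling in the order $v_1,v_2,\dots,v_m$. When we choose $v_{i+1}$, the set $C$ is known, and hence so is the orientation. There are at most $d^{0.9}$ choices along a forward-pointing bad edge, at most $4d$ along any other edge of $\Gamma_i^0$, and at most $L\le d^2$ along each of the at most $2k$ remaining edges. In the second case, reveal the filling in the order $v_m,v_{m-1},\dots,v_1$. When we choose $v_i$, the set $C=S\setminus\{v_{i+1},\dots,v_m\}$ is again known, and the same bounds apply to the backward-pointing edges. Specifying the direction and the type of each step, we get at most
\[
2\cdot3^m\,(4d)^m\,d^{2k}\,d^{-m/500}\le d^{0.999m}
\]
fillings.
\end{proof}

Call a filling \emph{$t$-regular} if neither edge $t-1$ nor edge $t$ is bad. By Claim~\ref{claim:count}, a uniformly random filling is on average not $t$-regular for at most $m/10+o(m)$ values of $t$. So there are at least $3m/4$ positions $2\le t\le m-1$ for which at least $Z/2$ fillings are $t$-regular. We show that each such $t$ is good.

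Group the $t$-regular fillings into classes according to the triple
\[
C=\{v_1,\dots,v_{t-1}\},\qquad y=v_t,\qquad D=\{v_{t+1},\dots,v_m\}.
\]
In such a filling, $v_{t-1}\notin T^-(C)$ and $v_{t+1}\notin T^+(D)$, and both vertices are neighbors of $y$ in the appropriate graphs. Hence the class has size at most $L^2f^-_*(C)f^+_*(D)$. In particular, for a nonempty class both factors are positive, so $T^-(C)\subseteq C$ and $T^+(D)\subseteq D$.

Say that the class \emph{succeeds} if $I$ meets $T^-(C)$ and $O$ meets $T^+(D)$. In this case we can put $w$ between any ordering of $C$ ending at a vertex of $I\cap T^-(C)$ and any ordering of $D$ starting at a vertex of $O\cap T^+(D)$. This contributes at least $f^-_*(C)f^+_*(D)$ orderings to $Z_t(y)$, and different classes contribute different orderings.

A class fails to succeed with probability at most $2e^{-qg}=o(1)$. By Markov's inequality, with probability at least $1/2$ the unsuccessful classes contain at most $Z/8$ fillings in total. Suppose that this happens, and let $|Y|\le g/8$. A $t$-regular filling has $v_t\notin Y_t$, and each vertex outside $Y_t$ occurs at position $t$ in at most $Z/g$ fillings. So at most $Z/8$ of the $t$-regular fillings have $v_t\in Y$. At least $Z/4$ fillings therefore lie in successful classes with $y\notin Y$, which gives \eqref{eq:exchange}.
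\end{proof}

\subsection{Filling the gap}

We do not know in advance which vertices of $K$ and which edges of the gap will be troublesome in the second round. We therefore prepare one procedure for every possible answer, and run all of these procedures simultaneously.

\begin{proof}[Proof of Lemma~\ref{lem:completion}]
Put $\sigma=n/L^4$ and $M=L^9$. A \emph{scheme} is a pair $(X,B)$, where $X\subseteq K$ is a set of at most $L^2$ vertices and $B\subseteq[k-1]$ is a set of at most $L^6$ edge indices.

\medskip\noindent\textbf{Covering the exceptions with first-round edges.}
The following claim covers $X$ and $B$ by paths whose ends are still flexible. The paths are chosen from right to left.

\begin{claim}\label{claim:plans}
For every scheme $(X,B)$ there are intervals $J_0<J_1<\dots<J_r$ in the gap, with $1\le r\le2L^6$, such that:
\begin{itemize}
\item $1\in J_0$ and $k\in J_r$, the intervals contain at most $L^8$ positions in total, and at least $\ell$ positions lie between any two of them;
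\item every edge in $B$ has both its positions in one interval.
\end{itemize}
Moreover, for $j=r,r-1,\dots,0$ and for any previously chosen paths $P_{j+1},\dots,P_r$, there is a family $\cL(P_{j+1},\dots,P_r)$ of $\sigma$ choices for the next path $P_j$, such that:
\begin{itemize}
\item each choice is a $\chi$-colored first-round path on $J_j$, contained in $K$ and disjoint from $P_{j+1},\dots,P_r$;
\item the choices have distinct first vertices if $j>0$, and distinct last vertices if $j<r$;
\item for every complete sequence of choices, $P_0$ and $P_r$ extend the base at its two ends with the correct colors, and $P_0,\dots,P_r$ together cover $X$.
\end{itemize}
\end{claim}

\begin{proof}
Take the positions of the gap within distance $\ell$ of $B\cup\{1,k\}$, and add every stretch of fewer than $\ell$ positions lying between two of them. This gives at most $L^6+2$ intervals, of total length $O(L^7)$.

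Using Lemma~\ref{lem:broom}, extend the two brooms of \ref{B2} disjointly, with new vertices from $K\setminus X$, until they span the first and the last interval. The intersection of a branch with $X$ is determined by the deepest vertex of $X$ on the branch, if there is one. So each broom has $\sigma\le s/(|X|+1)$ branches with the same intersection with $X$. With their roots removed, these are our families for the first and the last interval.

Consider in turn each $x\in X$ which is not on these branches. By \ref{B3}, it has an anchor at a position $i$ of the gap at distance more than $3\ell$ from all intervals so far, whose non-root vertices lie in $K$ and avoid $X$ and all families so far. Here we use that these families have $O(s+L^2\sigma\ell)=o(n/\sqrt d)$ vertices in total. Add the interval $[i-\ell,i+\ell]$, and form its family by pairing $\sigma$ backward branches with $\sigma$ forward branches.

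The families defined so far do not depend on other choices, and different ones use disjoint sets of vertices. For each remaining interval $J_j$, and given $P_{j+1},\dots,P_r$, choose $\sigma$ paths one at a time by \ref{Ca}. In doing so, avoid the fixed families, the paths $P_{j+1},\dots,P_r$, and the first and last vertices of the paths already chosen. At least $k/2$ vertices of $K$ are always available.
\end{proof}

Fix these objects for every scheme before exposing the second round. A complete sequence $\pi=(P_0,\dots,P_r)$ is a \emph{plan}, and a sequence $(P_j,\dots,P_r)$ is a \emph{tail}. Over all schemes, there are $\exp(O(L^7))$ plans and tails.

\medskip\noindent\textbf{States.}
A position of the gap is \emph{free}, for a given scheme, if it lies in none of its intervals. Fix an ordering of $K$. For a plan $\pi$, let $w_1^\pi,w_2^\pi,\dots$ list the vertices of $K$ not used by $\pi$, in this order. There are exactly as many of them as there are free positions.

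At any moment, let $\Gamma_i$ consist of $\Gamma_i^0$ and the second-round edges of the same color exposed so far, and define $Z(S)$ using these graphs. In the colors of the sponge we will only expose sets $I_c(w)$ and $O_c(w)$ with $w\in K$. If some $\Gamma_i$ acquires a vertex of degree greater than $L$, we stop, since the second alternative of the lemma holds. So the assumptions of Section~\ref{sec:exchange} are always satisfied.

Let $i\in[k]$, and let $u$ be the number of free positions in $[i]$. A \emph{state at time $i$} consists of a plan $\pi$, an assignment of distinct vertices to these $u$ positions, and a set $S$, such that:
\begin{itemize}
\item $S$ and the assigned vertices partition $S_0\cup\{w_1^\pi,\dots,w_u^\pi\}$;
\item the plan and the assigned vertices form a $\chi$-colored path on the positions $1,\dots,i$;
\item $Z(S)\ge d^{0.9999m}L^{-12u}$.
\end{itemize}
The \emph{end} of the state is the vertex at position $i$. Since $L\le d^2$ and $u\le m/10^5$, every state has $Z(S)\ge d^{0.9995m}$, so Lemma~\ref{lem:exchange} applies. A state at time $k$ gives a $\chi$-colored Hamilton cycle, on replacing the sponge of the base by any filling of $S$.

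For $j\ge1$, the \emph{period} of a tail $(P_j,\dots,P_r)$ runs from the last position of $J_{j-1}$ to the position just before $J_j$. While the scheme is \emph{alive}, we maintain the following invariant. At the time $a$ steps after the start of this period, we hold
\begin{equation}\label{eq:invariant}
h_a=\min\{2^{a-1}\sigma,\ g/100\}
\end{equation}
states with distinct ends, whose plans all finish with this tail. A period has at least $\ell$ steps, so at its last time we hold $g/100$ states.

Initially all schemes are alive. For a tail $(P_1,\dots,P_r)$, the invariant holds at the start of its period: use $\sigma/2$ choices of $P_0$, with $S=S_0$, and apply \ref{B1}. We now go through the times $i=1,\dots,k-1$, treating all living schemes together. At each time we first perform exchanges and then extensions. We never hold more than $\exp(L^8)$ states.

\medskip\noindent\textbf{Exchanges at time $i$.}
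Every state held at time $i$ for which position $i+1$ is free \emph{requests} its next vertex $w_{u+1}^\pi$. This vertex has index within $L^8$ of $i+1$ in the ordering of $K$. So each $w\in K$ is requested at no more than $2L^8+1\le M/2$ different times.

For each requested vertex $w$, we make \emph{attempts} until one succeeds. At most $M$ attempts are allowed for $w$ over the whole process. If a further attempt is needed, we declare $w$ \emph{exhausted}, and every scheme which requests $w$ at this or a later time dies.

An attempt uses a batch of $m'=m/(4M)$ sponge positions not previously used for $w$. Each set $S$ belonging to a state which requests $w$ has at least $3m/4-m/4=m/2$ unused good positions. Choose the batch so that it contains at least $m'/4$ good positions for each of these sets. A random batch has this property with probability at least $1-\exp(L^8-m'/16)>0$.

For every $t$ in the batch, expose $I=I_{\chi(2k+t-1)}(w)$ and $O=O_{\chi(2k+t)}(w)$. These sets have not been exposed before, and they are independent for different $t$. The attempt \emph{succeeds} if, for each of the sets $S$, inequality \eqref{eq:exchange} holds for at least $m'/16$ positions of the batch. By Lemma~\ref{lem:exchange} and Chernoff's bound, conditionally on the past,
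\begin{equation}\label{eq:attempt}
\Pr[\text{the attempt fails}]\le\exp(L^8-m'/64)\le e^{-m'/100}.
\end{equation}

Suppose that the attempt succeeds. Consider a state requesting $w$, and let $Z$ be the value of $Z(S)$ just before the attempt. Orderings counted for different $t$ are different, since they have $w$ in different positions. Thus, in the updated graphs,
\[
\sum_{y\in S\setminus Y}Z(S-y+w)\ge\frac{m'}{16}\cdot\frac Z{4L^2}=\frac{mZ}{256L^{11}}\qquad\text{whenever }|Y|\le g/8.
\]
Call $y\in S$ \emph{releasable} if $Z(S-y+w)\ge Z/L^{12}$. If $Y$ is the set of releasable vertices, then the left-hand side is at most $mZ/L^{12}$. Hence the state has more than $g/8$ releasable vertices.

\medskip\noindent\textbf{Extensions at time $i$.}
Next, each living scheme defines some \emph{tests}. A test consists of a set of ordered pairs of vertices and a target $h$. There are three cases.

\emph{Position $i+1$ is free.} There is one test for each tail whose period contains $i$. If $i$ is $a$ steps into the period, the target is $h=h_{a+1}$. The pairs are all $(e,y)$ where $e$ is the end of one of the $h_a$ states held for this tail and $y$ is releasable for that state. If $y\in A_{\chi(i)}(e)$, then placing $y$ at position $i+1$ and replacing $S$ by $S-y+w$ gives a state at time $i+1$ with end $y$.

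\emph{Position $i+1$ is the first position of $J_j$.} There is one test for each tail $(P_{j+1},\dots,P_r)$, this tail being empty if $j=r$. The target is $h=\sigma/2$. The pairs are all $(e,y)$ where $y$ is the first vertex of some $P\in\cL(P_{j+1},\dots,P_r)$ and $e$ is the end of one of the $g/100$ states held for $(P,P_{j+1},\dots,P_r)$. If $y\in A_{\chi(i)}(e)$, then that state is also a state at the last position of $J_j$, and its end is now the last vertex of $P$.

\emph{Positions $i$ and $i+1$ lie in the same interval.} There is no test.

Now expose the sets $A_{\chi(i)}(v)$ for all $v$. A test \emph{passes} if its pairs $(e,y)$ with $y\in A_{\chi(i)}(e)$ have at least $h$ distinct second coordinates. If all the tests of a scheme pass, then the invariant \eqref{eq:invariant} continues to hold, or, when $j=r$ in the second case, we obtain a state at time $k$. If one of its tests fails, the scheme dies and we call edge $i$ \emph{blocked}.

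For any test and any set $Y$ of fewer than $h$ vertices, at least $hg/100$ pairs have their second coordinate outside $Y$. In the first case there are at least $(h/2)(g/8-g/100)$ such pairs, and in the second at least $(\sigma/2)(g/100)$. We have $qg=d^{1/4}$ and $h\ge\sigma/2$, so $\log(en/h)=O(\log d)$. A test therefore fails with probability at most
\[
\binom n{h-1}e^{-qhg/100}\le\exp\big(h\log(en/h)-hd^{1/4}/100\big)\le e^{-\sigma/2}.
\]
Taking a union bound over all tests at time $i$, conditionally on the past,
\begin{equation}\label{eq:blocked}
\Pr[\text{edge $i$ is blocked}]\le e^{-\sigma/3}.
\end{equation}

\medskip\noindent\textbf{Some scheme survives.}
Let $X^*$ be the set of exhausted vertices and $B^*$ the set of blocked edges at the end of the process. By \eqref{eq:blocked},
\[
\Pr\big[|B^*|>L^6\big]\le n^{L^6}e^{-L^6\sigma/3}=e^{-\Omega(nL^2)}.
\]
Each vertex has at most one successful attempt for each time at which it is requested. So an exhausted vertex has had at least $M/2$ failed attempts. There are at most $kM$ attempts in total, and \eqref{eq:attempt} gives
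\[
\Pr\big[|X^*|>L^2\big]\le(kM)^{L^2M/2}\exp\Big(-\frac{L^2M}{2}\cdot\frac{m'}{100}\Big)=e^{-\Omega(nL^2)}.
\]
Hence, with probability at least $1-n^{-2n}$, either the process was stopped because of a large degree, or $(X^*,B^*)$ is one of the schemes. In the latter case, this scheme never requests a vertex of $X^*$, because all its plans cover $X^*$. It has no test at a time in $B^*$, because these edges lie inside its intervals. So it never dies. It therefore produces a state at time $k$, and with it a $\chi$-colored Hamilton cycle.
\end{proof}

\section{Concluding remarks}

We have shown that prescribing the order of the colors, for all orders at once, has a sharp threshold at $\sqrt{\log n}/n$. This lies strictly between the order $\log n/n^2$ needed for some rainbow Hamilton cycle \cite{AC} and the order $\log n/n$ needed for all patterns with repetitions \cite{CMM}.

It would be interesting to understand the transition between the last result and ours. Suppose that each color may be used up to $r$ times. If $np\le(1-\eps)\log r$ and $r\to\infty$, then a given vertex is isolated in more than $n/r$ colors, and these colors can fill the whole cycle. Together with Theorem~\ref{thm:main}, this suggests the following question. Our proof does not answer it, since we rely on different positions having independent colors.

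\begin{question}
Is the threshold for containing every pattern which uses each color at most $r$ times of order $(\sqrt{\log n}+\log r)/n$, for all $1\le r\le n$?
\end{question}

The exchange lemma uses that removing one position splits the sponge into two parts, each of which can be rearranged independently. Trees have a similar feature, so they are a natural next case.

\begin{question}
Fix $\Delta\ge3$. Does $p\ge(1+\eps)\sqrt{\log n}/n$ suffice for $n-1$ independent copies of $G(n,p)$ to contain, with high probability, every spanning tree of maximum degree at most $\Delta$ with every bijective coloring of its edges?
\end{question}

Finally, our argument works with exponentially large families of fillings and gives no efficient algorithm. We do not know how to find a $\chi$-colored Hamilton cycle in polynomial time at the density of Theorem~\ref{thm:main}, even for one fixed bijection $\chi$.

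\end{document}
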